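\documentclass[11pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Reversal Systems for Partial Orientations]{Reversal Systems for Partial Orientations and the Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial graph orientation, Tutte polynomial, cycle-cocycle reversal system, edge pivot, chip-firing, reliability polynomial.}

\def\O{\mathcal{O}}

\begin{document}

\begin{abstract}
Backman studied three operations on the partial orientations of a graph: cut reversals, cycle reversals, and edge pivots. He showed that there are $2^{n-1}T(1,3)$ classes modulo the first and $2^gT(3,1)$ classes modulo the second. We count the classes modulo every combination of the three operations. In each case the answer is a weighted count of spanning subgraphs, and allowing cut reversals amounts to keeping only the connected ones. For example, there are $T(1,2)+(n-1)T(1,1)+\partial_yT(1,1)$ classes modulo cut reversals and edge pivots. We refine these formulas to a table of eighteen generating functions, which includes the counts of acyclic and of strongly connected partial orientations, and we prove that exactly eight of its entries are determined by the Tutte polynomial. We end with a joint interpretation of cut minimality and cycle minimality in terms of percolation.
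\end{abstract}

\maketitle

\section{Introduction}

Many families of graph orientations are counted by the Tutte polynomial. Stanley proved that $T(2,0)$ counts acyclic orientations \cite{St73} and that $T(2,1)$ counts indegree sequences \cite{St80}, and Las Vergnas \cite{LV80} proved that $T(0,2)$ counts strongly connected orientations. Gioan \cite{Gi07} arranged such results in a square. For $x,y\in\{0,1,2\}$, the number $T(x,y)$ counts orientations when directed cuts are forbidden, reversible, or ignored according as $x$ is $0$, $1$, or $2$, and $y$ governs directed cycles in the same way.

Backman \cite{Ba} carried part of this square over to partial orientations. For a connected graph with $n$ vertices and genus $g$, he showed that there are $2^gT(3,1)$ partial orientations modulo cycle reversals and $2^{n-1}T(1,3)$ modulo cut reversals. He also showed that $2^{n-1}T(1/2,3)$ partial orientations are strongly connected, and reproved the theorem of Gessel and Sagan \cite{GS} that $2^gT(3,1/2)$ are acyclic. Each of these formulas involves only cuts or only cycles, and none involves his third operation, the edge pivot.

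The three operations generate eight equivalence relations, and we count the classes of all eight by one rule (Corollary \ref{eight}). Give a connected graph $K$ the following weight, according to which of cycle reversals and edge pivots are allowed.
\begin{equation}\label{weights}
\begin{array}{l|l}
\text{neither} & 2^{|E(K)|}\\
\text{cycle reversals} & \text{the number of spanning forests of } K\\
\text{edge pivots} & |V(K)|,\ 2,\ 1 \ \text{ if $K$ has genus } 0,\ 1,\ \geq 2\\
\text{both} & |V(K)|,\ 1,\ 0 \ \text{ if $K$ has genus } 0,\ 1,\ \geq 2
\end{array}
\end{equation}
The weight of a subgraph is the product of the weights of its components. Without cut reversals, the number of classes is the total weight of all spanning subgraphs. With cut reversals, it is the total weight of the connected ones.

More precisely, we extend all of Gioan's square to partial orientations, both without pivots (Theorem \ref{nopivot}) and with them (Theorem \ref{pivot}), keeping track of the number of unoriented edges. Backman's four formulas are four of the eighteen entries. For the pivot entries we determine exactly which cycle reversals can be imitated by the other operations (Theorem \ref{classes}). We also find that the acyclic partial orientations fall into $nT(1,1)$ classes modulo cut reversals and edge pivots (Theorem \ref{acyclic}). We then decide, for every entry and every positive weight on unoriented edges, whether it is determined by the Tutte polynomial (Theorem \ref{dichotomy}).

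Backman's formulas were generalized in another direction by Backman and Hopkins \cite{BH} and by Backman, Hopkins, and Traldi \cite{BHT} using fourientations, whose reversal classes were studied recently by Bernardi and Fang \cite{BF}. In a fourientation, an edge without a single direction obstructs either cycles or cuts. Here an unoriented edge obstructs both, so our joint counts are different from theirs.

Three other works are closer to ours. Theorem \ref{nopivot} can be deduced from a formula of Las Vergnas \cite{LV12} and Gioan \cite{Gi18} for matroid perspectives, as we explain after giving a direct proof. Kirillov, Nenashev, Shapiro, and Vaintrob \cite{KNSV, KNSV2} enumerated the indegree sequences of partial orientations, which are the classes modulo cycle reversals and edge pivots, and we use their recurrence. Finally, Backman \cite{BaRR} identified equivalence under all three operations with linear equivalence of divisors. As far as we know, the classification and enumeration of the two systems having pivots but no cycle reversals, the passage to connected subgraphs in the presence of pivots, and Theorem \ref{dichotomy} are new.

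\section{Simultaneous Cut and Cycle Reversals}\label{secnopivot}

Graphs may have multiple edges and loops, and a loop has two orientations. Unless we say otherwise, $G=(V,E)$ is connected with $n$ vertices, $m$ edges, and genus $g=m-n+1$. Its induced subgraphs $G[X]$ need not be connected. For $A\subseteq E$, let $c(A)$ be the number of components of $(V,A)$ and let $g(A)=|A|-n+c(A)$. With the convention $0^0=1$,
$$T(x,y)=\sum_{A\subseteq E}(x-1)^{c(A)-c(E)}(y-1)^{g(A)}.$$

A {\it partial orientation} $\O$ gives a direction to some of the edges, and it is {\it full} if no edge is left unoriented. A set $X\subseteq V$ is {\it closed} if every edge between $X$ and $V\setminus X$ is oriented towards $X$. If there are any such edges, they form a {\it directed cut}. Directed paths and cycles use only oriented edges. We call $\O$ {\it acyclic} if it has no directed cycle and {\it strongly connected} if it has no directed cut.

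A {\it cut reversal} or {\it cycle reversal} reverses every edge of a directed cut or directed cycle. An {\it edge pivot} at $v$ unorients an edge with head $v$, and orients some previously unoriented edge at $v$ so that its head is $v$. All three operations preserve the number of unoriented edges. A directed cut or cycle is {\it frozen} in an equivalence class if it occurs, with the same direction, in every member of the class.

\begin{definition}
Let $x,y\in\{0,1,2\}$. Allow cut reversals if $x=1$ and cycle reversals if $y=1$. Discard the classes with a frozen cut if $x=0$, and those with a frozen cycle if $y=0$. Let $N_G(x,y)$ be the sum of $h^j$ over the remaining classes, where $j$ is the number of unoriented edges. Define $P_G(x,y)$ in the same way with edge pivots also allowed.
\end{definition}

A directed cut and a directed cycle never share an edge. Hence cut reversals preserve the set of directed cycles, cycle reversals preserve the set of directed cuts, and the two kinds of reversal commute. In $N_G$, therefore, $x=0$ means strongly connected and $y=0$ means acyclic.

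We say that $v$ is {\it reachable} from $q$ if we can walk from $q$ to $v$ using oriented edges forwards and unoriented edges in either direction. If every vertex is reachable from $q$, then $\O$ is {\it $q$-connected}. The following lemma is due to Gioan \cite{Gi07} for full orientations. The general case \cite{Ba} follows by contracting the unoriented edges.

\begin{lemma}\label{qconn}
For each vertex $q$, every class modulo cut reversals has exactly one $q$-connected member.
\end{lemma}

\begin{theorem}\label{nopivot}
For all $x,y\in\{0,1,2\}$,
$$N_G(x,y)=\sum_{A\subseteq B\subseteq E}(x-1)^{c(B)-1}(y-1)^{g(A)}h^{|B\setminus A|}.$$
In particular, the partial orientations modulo cut and cycle reversals are equinumerous with the pairs consisting of a spanning forest and a connected spanning subgraph which contains it.
\end{theorem}

\begin{proof}
Fix $U\subseteq E$. We show that the classes whose set of unoriented edges is $U$ are counted by the terms with $B\setminus A=U$. Throughout the proof, vertex sets are understood to be unions of components of $(V,U)$.

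Let $\Omega(X)$ be the set of partial orientations of $G[X]$ whose unoriented edges are those lying in $U$, taken modulo cycle reversals if $y=1$ and required to be acyclic if $y=0$. Put
$$F_t(X)=\sum_{A\subseteq E(G[X])\setminus U}t^{c_X(A\cup U)}(y-1)^{g(A)},$$
where $c_X$ counts the components contained in $X$. The values of $T(2,y)$ recalled in the introduction, applied to $G[X]\setminus U$, give $|\Omega(X)|=F_1(X)$. This settles $x=2$. Since no directed cycle crosses a directed cut, the elements of $\Omega(X)$ in which a given $Y\subseteq X$ is closed are in bijection with $\Omega(Y)\times\Omega(X\setminus Y)$.

Suppose $x=1$ and fix $q$. For $X\ni q$, let $r(X)$ be the number of $q$-connected elements of $\Omega(X)$. The set of vertices reachable from $q$ is closed and is unchanged by cycle reversals, so
$$F_1(X)=\sum_{q\in Y\subseteq X}r(Y)F_1(X\setminus Y).$$
Splitting off the component of $A\cup U$ containing $q$ gives the same identity with $r(Y)$ replaced by the coefficient of $t$ in $F_t(Y)$. By induction on $|X|$, $r(X)$ equals the coefficient of $t$ in $F_t(X)$. It remains to see that $r(V)$ is the number of classes. For $y\neq1$ this is Lemma \ref{qconn}. For $y=1$, take two equivalent $q$-connected partial orientations, and pass from one to the other doing all cycle reversals first. These preserve $q$-connectedness, so by Lemma \ref{qconn} the cut reversals which follow have no net effect.

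Suppose $x=0$. Let $s(Y)$ be the number of elements of $\Omega(Y)$ with no directed cut, multiplied by $-1$ for each component of $G[Y]$. Consider an element of $\Omega(X)$ with $X\ne\emptyset$, and call a class of mutually reachable vertices a sink if it is closed. There is at least one sink, and no edge joins two different sinks. The closed sets $Y$ for which $G[Y]$ has no directed cut are exactly the unions of sinks. Their signs sum to zero, and so
$$\sum_{Y\subseteq X}s(Y)F_1(X\setminus Y)=0.$$
Distributing the components of $A\cup U$ between $Y$ and $X\setminus Y$ gives
$$\sum_{Y\subseteq X}F_{-1}(Y)F_1(X\setminus Y)=F_0(X)=0.$$
As $s(\emptyset)=F_{-1}(\emptyset)=1$, induction gives $s=F_{-1}$. The number of classes is therefore $-F_{-1}(V)$, as required.
\end{proof}

At $h=0$ we recover Gioan's square. Summing over $B$ when $x=2$, and over $A$ when $y=2$, gives
\begin{equation}\label{border}
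\begin{split}
N_G(2,y)&=(1+h)^g\,T\Big(2+h,\frac{y+h}{1+h}\Big),\\
N_G(x,2)&=(1+h)^{n-1}\,T\Big(\frac{x+h}{1+h},2+h\Big),
\end{split}
\end{equation}
and at $h=1$ these contain the four formulas of \cite{Ba}.

Inclusion-exclusion over sinks goes back to Robinson \cite{Ro}. For another route to Theorem \ref{nopivot}, let $M$ be the oriented matroid of $G$. Directed cycles of $\O$ are governed by $M\setminus U$ and directed cuts by $M/U$. The minimal representatives of \cite{Ba} can therefore be counted by applying the activity expansion of \cite{LV12, Gi18} to the perspective $M\setminus U\to M/U$. Sums over nested edge sets also define Wakefield's chain Tutte polynomials \cite{Wa}, one evaluation of which counts forests inside connected spanning subgraphs.

\section{Equivalence under Edge Pivots}\label{secclasses}

We write $D_\O$ for the indegree sequence of $\O$. For $D\in\mathbb Z^V$ let $D(X)=\sum_{v\in X}D(v)$, and call $|D|=D(V)$ the {\it degree} of $D$. Let $\kappa(X)$ be the number of edges with at least one end in $X$, and for $v\notin X$ let $d(v,X)$ be the number of edges between $v$ and $X$. The Laplacian $Q$ is given by $Qf(v)=\sum_{vw\in E}(f(v)-f(w))$. Two vectors are {\it linearly equivalent} if they differ by $Qf$ for some $f\in\mathbb Z^V$, and a linear equivalence class is {\it effective} if it contains a nonnegative vector. Reversing the cut around a closed set $X$ replaces $D_\O$ by $D_\O-Q1_X$.

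\begin{definition}
The core of $\O$ is the set $Z$ of vertices from which no directed path, even of length zero, leads to an end of an unoriented edge.
\end{definition}

Every edge meeting $Z$ is oriented and has its head in $Z$, and $Z$ is the largest set with this property. Thus $Z$ is closed, and it is the largest set $X$ with $D_\O(X)=\kappa(X)$. In particular, the core depends only on $D_\O$. We also note that
\begin{equation}\label{outside}
\text{if $\O$ is $q$-connected and not full, then $q\notin Z$,}
\end{equation}
because $Z$ is then a closed proper subset of $V$.

The next lemma is due to Backman \cite{BaRR}. That paper excludes loops, so we include a short proof. In part (b) we use Dhar's burning algorithm \cite{Dh}.

\begin{lemma}\label{backman}
\begin{enumerate}
\item[(a)] In any graph, $\O$ and $\O'$ are related by cycle reversals and edge pivots if and only if $D_\O=D_{\O'}$.
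\item[(b)] $\O$ and $\O'$ are related by the three operations if and only if $D_\O$ and $D_{\O'}$ are linearly equivalent.
\item[(c)] Every effective class of degree at most $m$ contains some $D_\O$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) the conditions are clearly necessary.

(a) Suppose some edge is unoriented in $\O$ and has head $v$ in $\O'$. Then another edge has head $v$ in $\O$ but not in $\O'$, and a pivot at $v$ lowers the number of edges on which $\O$ and $\O'$ differ. Once no such edge exists, $\O$ and $\O'$ have the same unoriented edges. The edges on which they differ then have equal indegree and outdegree at each vertex, so they split into directed cycles.

(b) Put $D=D_\O$ and write $D_{\O'}=D-Qf$, where $f\ge0$ and the zero set $Y$ of $f$ is nonempty. We induct on $|f|$, the case $f=0$ being (a). Starting from $W=Y$, add to $W$ a vertex $v$ with $D(v)<d(v,W)$ for as long as one exists. Let $X$ be the complement of the final $W$. If $M$ is the set on which $f$ is largest, then $D(v)\ge Qf(v)\geq d(v,V\setminus M)$ for $v\in M$. So no vertex of $M$ is ever added, and $X\neq\emptyset$.

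We build a partial orientation by choosing the incoming edges at each vertex $v$.
\begin{itemize}
\item If $v\in Y$, then $D(v)\le D_{\O'}(v)-d(v,V\setminus Y)$. We may thus take $D(v)$ edges of $G[Y]$ which have head $v$ in $\O'$.
\item If $v\in W\setminus Y$, take $D(v)$ edges joining $v$ to vertices which were in $W$ before it.
\item If $v\in X$, then $D(v)\ge d(v,W)$. Take all edges from $W$ to $v$, and $D(v)-d(v,W)$ edges of $G[X]$ which have head $v$ in $\O$.
\end{itemize}
No edge is chosen twice. The result has indegree sequence $D$, so it is equivalent to $\O$ by (a), and $X$ is closed in it. Reversing the cut around $X$ replaces $f$ by $f-1_X\ge0$.

(c) We induct on the degree of a nonnegative vector $D$, the case $D=0$ being trivial. Choose $q$ with $D(q)>0$, and choose $\O$ with $D_\O$ linearly equivalent to $D-1_q$. Then $\O$ is not full, and we may assume it is $q$-connected. By \eqref{outside} there is a directed path from $q$ to an end $v$ of an unoriented edge. Reversing the path and orienting that edge towards $v$ adds $1_q$ to $D_\O$.
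\end{proof}

Backman also observed that cycle reversals are not needed in (a) and (b) when $\O'$ is acyclic. We now determine when they are needed in general. The point is that a single unoriented edge can be carried once around a cycle and then returned to its place.

\begin{lemma}\label{imitate}
Let $Z$ be the core of a partial orientation of any graph. An edge whose head is outside $Z$ can be made unoriented by edge pivots. A directed cycle $C$ with a vertex outside $Z$ can be reversed by edge pivots, with no net change to any other edge.
\end{lemma}

\begin{proof}
Suppose that $v_0\to\dots\to v_k$ is a directed path ending at an unoriented edge. Pivots at $v_k,\dots,v_1$ unorient the edges of the path in turn, and leave an unoriented edge $f$ at $v_0$. This is the cascade of \cite{BaRR}. For the first claim, let $v_0$ be the head of the given edge, and pivot once more at $v_0$.

For the second claim, take a shortest such path starting on $C$. It meets $C$ only in $v_0$, so the cascade does not change $C$. Let $C$ have vertices $v_0=w_0,w_1,\dots,w_r=v_0$ and edges $e_i\colon w_{i-1}\to w_i$. Pivot at $w_r$, orienting $f$ and unorienting $e_r$. For $i=r-1,\dots,1$, pivot at $w_i$, orienting $e_{i+1}$ and unorienting $e_i$. Then pivot at $w_0$, giving $e_1$ the reverse of its original orientation and unorienting $f$. These pivots reverse $C$ and change nothing else, so we may finish by undoing the cascade.
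\end{proof}

\begin{theorem}\label{classes}
\begin{enumerate}
\item[(a)] In any graph, $\O$ and $\O'$ are related by edge pivots if and only if $D_\O=D_{\O'}$ and they agree on $G[Z]$, where $Z$ is their common core.
\item[(b)] If $\O$ is not full, then $\O$ and $\O'$ are related by cut reversals and edge pivots if and only if $D_\O$ and $D_{\O'}$ are linearly equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A pivot preserves the indegree sequence, and hence $Z$. Each of its two edges is unoriented either before or after the pivot, so neither meets $Z$. Conversely, under the stated conditions $\O$ and $\O'$ agree on all edges meeting $Z$. Their restrictions to $G[V\setminus Z]$ have the same indegree sequence and empty core. Lemma \ref{backman}(a) joins these restrictions by pivots and cycle reversals. The core stays empty throughout, so Lemma \ref{imitate} replaces each cycle reversal by pivots.

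(b) By Lemma \ref{backman}(b), it suffices to imitate the reversal of a directed cycle $C$ in a partial orientation which is not full. Choose $q$ on $C$, and use cut reversals to make the partial orientation $q$-connected. All of these cuts are disjoint from $C$. By \eqref{outside} and Lemma \ref{imitate} we can now reverse $C$ by pivots, after which we undo the cut reversals.
\end{proof}

\section{Enumeration with Edge Pivots}\label{seccount}

We need two facts about chip-firing. Fix a vertex $q$. There is a finite set $\mathcal S$ of nonnegative vectors, the superstable configurations, such that every linear equivalence class contains $s+j1_q$ for exactly one pair $(s,j)\in\mathcal S\times\mathbb Z$, and the class is effective if and only if $j\ge0$ \cite{BN}. Thus the number of effective classes of degree $d$ is the number of $s\in\mathcal S$ with $|s|\le d$. Merino's theorem \cite{Me}, written in terms of superstable configurations, states that
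\begin{equation}\label{merino}
\sum_{s\in\mathcal S}h^{g-|s|}=T(1,h).
\end{equation}
A loop changes neither $Q$ nor $\mathcal S$, and multiplies both sides of \eqref{merino} by $h$.

Define the polynomials
$$\Phi_G=h\,\frac{h^{n-1}T(1,h)-T(1,1)}{h-1},\qquad w(a,b)=\frac{h^a(h-1)^b-0^b}{h-1}.$$
The subset expansion of $T$ gives
\begin{equation}\label{connected}
T(1,1)+\Phi_G=\frac{h^nT(1,h)-T(1,1)}{h-1}=\sum_{B\,:\,c(B)=1}w(n,g(B)).
\end{equation}
The recurrence in the next proof is the loopy deletion-contraction relation of \cite{KNSV}.

\begin{lemma}\label{indegree}
For any graph, the sum of $h^{m-|D|}$ over the indegree sequences $D$ of partial orientations is
$$\sum_{B\subseteq E}\ \prod_{K}w(|V(K)|,g(K)),$$
where $K$ ranges over the components of $(V,B)$.
\end{lemma}

\begin{proof}
Both quantities are multiplicative over components, and both equal $1+h+\dots+h^\ell$ for one vertex with $\ell$ loops. Let $e=uv$ be an edge which is not a loop, and form $G_e$ by identifying $u$ with $v$ and keeping $e$ as a loop. By induction on the number of edges which are not loops, it suffices to show that both quantities satisfy $I(G)=I(G\setminus e)+I(G_e)$.

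By Hall's theorem, the indegree sequences are the nonnegative integer vectors with $D(X)\le\kappa(X)$ for all $X$. Adding the coordinates at $u$ and $v$ maps those of $G$ onto those of $G_e$, and by convexity each fiber is a string of consecutive lattice points on a line. A fiber therefore has one more point than it has consecutive pairs $\{D'+1_u,D'+1_v\}$. Both members of such a pair are indegree sequences of $G$ exactly when $D'$ satisfies the inequalities for $G\setminus e$. This proves the recurrence for the first quantity.

In the second quantity, the sets $B$ avoiding $e$ give $I(G\setminus e)$. Suppose that $e\in B$, and that the component containing $e$ has $a+1$ vertices and genus $b$. In the two subsets $B\setminus e$ and $B$ of $G_e$, this component has $a$ vertices, and genus $b$ and $b+1$ respectively. The recurrence now follows from $w(a+1,b)=w(a,b)+w(a,b+1)$.
\end{proof}

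Let $\Pi(Y)$ be the set of partitions of $Y\subseteq V$ into parts which induce connected subgraphs. We abbreviate a subscript $G[X]$ to $X$.

\begin{theorem}\label{pivot}
For all $y\in\{0,1,2\}$,
\begin{align*}
P_G(1,y)&=T(1,y)+\Phi_G,\\
P_G(2,y)&=\sum_{\pi\in\Pi(V)}\ \prod_{X\in\pi}P_X(1,y),\\
P_G(0,y)&=T(0,y)+\sum_{\pi\in\Pi(V)}\ \prod_{X\in\pi}\Phi_X.
\end{align*}
\end{theorem}

\begin{proof}
Full orientations admit no pivots, so they contribute $T(x,y)$ to $P_G(x,y)$.

Let $x=1$. By Theorem \ref{classes}(b), the remaining classes are closed under cycle reversals. Hence they do not depend on $y$ and have no frozen cycle. By the same theorem and Lemma \ref{backman}(c), they correspond to the effective classes of degree less than $m$. They contribute
$$\sum_{s\in\mathcal S}\big(h+h^2+\dots+h^{m-|s|}\big),$$
which is $\Phi_G$ by \eqref{merino}.

Let $x=2$. Write $L(Y)$ for the generating function, by unoriented edges, of the indegree sequences of $G[Y]$ with empty core. A partial orientation of $G[Y]$ with core $Z$ consists of an arbitrary full orientation of $G[Z]$ and an arbitrary partial orientation of $G[Y\setminus Z]$ with empty core, all other edges pointing towards $Z$. By Theorem \ref{classes}(a) and Lemma \ref{backman}(a), its class is specified by $Z$, the class of the full orientation, and the indegree sequence on $Y\setminus Z$. When $y=0$, Lemma \ref{imitate} shows that the frozen cycles are exactly the directed cycles in $G[Z]$. Therefore
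\begin{equation}\label{one}
P_Y(2,y)=\sum_{Z\subseteq Y}T_Z(2,y)\,L(Y\setminus Z).
\end{equation}

Put $\Psi(Y)=\sum_{\pi\in\Pi(Y)}\prod_{X\in\pi}\Phi_X$. Grouping edge sets by their components gives $T_Z(2,y)=\sum_{\pi\in\Pi(Z)}\prod_{X\in\pi}T_X(1,y)$, and so
\begin{equation}\label{two}
\sum_{\pi\in\Pi(Y)}\ \prod_{X\in\pi}\big(T_X(1,y)+\Phi_X\big)=\sum_{Z\subseteq Y}T_Z(2,y)\,\Psi(Y\setminus Z).
\end{equation}
For $y=1$ the left sides of \eqref{one} and \eqref{two} agree, by Lemma \ref{backman}(a), Lemma \ref{indegree}, and \eqref{connected}. Induction on $|Y|$ now gives $L=\Psi$. Since $L$ and $\Psi$ do not involve $y$, the left sides agree for every $y$, which is the second formula.

Let $x=0$. If the core is neither empty nor all of $V$, the cut around it is frozen. If it is $V$, the orientation is full. If it is empty, Lemma \ref{imitate} shows that no cut or cycle is frozen. Hence $P_G(0,y)=T(0,y)+L(V)$.
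\end{proof}

\begin{corollary}\label{eight}
Allow any subset of the three operations, and weight each spanning subgraph by the product over its components of the weights \eqref{weights}. The number of classes of partial orientations is the total weight of the connected spanning subgraphs if cut reversals are allowed, and of all spanning subgraphs otherwise. In particular, there are
$$T(1,2)+(n-1)T(1,1)+\partial_yT(1,1)$$
classes modulo cut reversals and edge pivots, and $nT(1,1)+\partial_yT(1,1)$ classes modulo all three operations.
\end{corollary}

\begin{proof}
Set $h=1$. Without pivots, sum over $A$ in Theorem \ref{nopivot}. With pivots, apply Theorem \ref{pivot} and \eqref{connected}, noting that $w(a,b)$ is $a$, $1$, $0$ for $b=0$, $b=1$, $b\ge2$. Passing from $y=1$ to $y=2$ replaces $T(1,1)$ by $T(1,2)$, which adds $1$ to the weight of each connected subgraph of positive genus. Finally, $\Phi_G=(n-1)T(1,1)+\partial_yT(1,1)$ at $h=1$.
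\end{proof}

For a triangle, the four rows of \eqref{weights} give $27$, $26$, $18$, $17$ classes without cut reversals, and $20$, $19$, $11$, $10$ classes with them.

One might hope that the second formula of Theorem \ref{pivot} persists when pivots are allowed at an arbitrary set of vertices. It does not. Let $\Gamma$ be the path $z_1q_1q_2z_2$ with its two outer edges doubled, allow cycle reversals, and forbid pivots at $z_1$ and $z_2$. When $q_i$ has positive indegree, we can imitate a pivot at $z_i$ by pivoting at $q_i$, reversing the double edge, and pivoting at $q_i$ again. Without cut reversals, an indegree sequence thus splits into $2^j$ classes, where $j$ is the number of $i$ with $D(z_i)=1$ and $D(q_i)=0$. Sixteen sequences have $j=1$ and one has $j=2$, so the left side of the formula grows by $19$ at $h=1$. With cut reversals, the imitation fails only when no permitted operation applies at all. This yields one extra class for a double edge (six in place of five), one for a double edge together with the middle edge, and five for $\Gamma$. The right side grows by $2+(6^2-5^2)+2+5=20$.

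Because a pivot can create a directed cycle, we may also ask how many classes contain an acyclic member. The criterion in the following proof is the dichotomy between acyclic and sourceless partial orientations from \cite{BaRR}.

\begin{theorem}\label{acyclic}
The classes modulo cut reversals and edge pivots which contain an acyclic partial orientation have generating function $(1+h+\dots+h^{n-1})T(1,h)$. In particular, there are $nT(1,1)$ of them.
\end{theorem}

\begin{proof}
Acyclic partial orientations with linearly equivalent indegree sequences lie in the same class. If they are not full this is Theorem \ref{classes}(b), and if they are full then the operations supplied by Lemma \ref{backman}(b) can only be cut reversals. We claim that the class of $D$ contains the indegree sequence of an acyclic partial orientation if and only if it is effective and the class of $D-1_V$ is not.

Suppose that $\O$ is acyclic and $D_\O-Qf\ge1_V$. Let $M$ be the set on which $f$ is largest, and let $v\in M$ have no incoming edge in $G[M]$. Then $D_\O(v)\le d(v,V\setminus M)\le Qf(v)$, a contradiction.

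Conversely, choose $D\ge0$ in its class with support as large as possible. Some vertex $q$ has $D(q)=0$. If a nonempty set $X$ satisfies $D(v)>d(v,V\setminus X)$ for all $v\in X$, replace $D$ by $D-Q1_X$. This keeps $D$ nonnegative and does not shrink its support, so the support never changes and $q$ never lies in $X$. Since the kernel of $Q$ consists of the constant vectors, no vector repeats, and the process stops. We can then list the vertices so that $D(v_i)\le d(v_i,\{v_1,\dots,v_{i-1}\})$ for all $i$. Orienting $D(v_i)$ of these edges towards each $v_i$ proves the claim.

If the class of $D-1_V$ is effective then so is that of $D$. The number of classes of degree $d$ meeting our criterion is therefore the number of $s\in\mathcal S$ with $d-n<|s|\le d$. Multiply by $h^{m-d}$, sum over $d$, and apply \eqref{merino}.
\end{proof}

We do not have a comparable formula for the classes under edge pivots which contain a strongly connected member. This condition is more restrictive than the absence of a frozen cut.

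\section{Dependence on the Tutte Polynomial}\label{sectutte}

Backman \cite{Ba} used the path and the star with three edges to show that the Tutte polynomial does not determine the number of indegree sequences of partial orientations. We now settle this question for every entry of the table. Trees do not suffice for $N_G$, which depends only on the matroid of $G$. There we use two graphs with a common deletion and isomorphic contractions, as in the example of Gray \cite{Tu}.

\begin{theorem}\label{dichotomy}
Fix a real number $h>0$ and $x,y\in\{0,1,2\}$. On connected graphs, $N_G(x,y)$ is determined by the Tutte polynomial if and only if $x=2$ or $y=2$, and $P_G(x,y)$ is determined by the Tutte polynomial if and only if $x=1$.
\end{theorem}

\begin{proof}
The Tutte polynomial determines $n$ and $g$, so the positive statements follow from \eqref{border} and Theorem \ref{pivot}. A tree with $k$ vertices has $\Phi=h+\dots+h^{k-1}$. Comparing the path and the star with three edges, Theorem \ref{pivot} shows that their values of $P(2,y)$ differ by $(1+h)^2-(1+h+h^2)=h$, and that their values of $P(0,y)$ differ by $h^2$.

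It remains to treat $N_G(x,y)$ for $x,y\in\{0,1\}$. For a large integer $a$, let $H$ have vertices $0,\dots,4$ and the following edge multiplicities.
$$\begin{array}{c|c|c|c|c|c|c}
01&02&12&03&23&34&04\\ \hline
a+1&a&a&1&1&1&2
\end{array}$$
Let $G$ be $H$ with a new edge $e=13$, and let $G'$ be $H$ with a new edge $e'=24$. Writing $[13]$ and $[24]$ for the contracted vertices, the map $[13]\mapsto0$, $0\mapsto[24]$, $2\mapsto1$, $4\mapsto3$ is an isomorphism from $G/e$ to $G'/e'$. So $G$ and $G'$ have the same Tutte polynomial.

Put $u=1+h$ and $\omega(A,B)=(y-1)^{g(A)}h^{|B\setminus A|}$. In Theorem \ref{nopivot}, the terms with $e\notin B$ sum to $N_H(x,y)$ and those with $e\in A$ sum to $N_{G/e}(x,y)$, and likewise for $e'$. Thus $\Delta=N_G(x,y)-N_{G'}(x,y)$ is given by
$$\Delta=h\sum_{A\subseteq B\subseteq E(H)}\Big((x-1)^{c(B\cup e)-1}-(x-1)^{c(B\cup e')-1}\Big)\,\omega(A,B).$$

We group the terms by the partition $\pi$ of the vertices into components of $B$. The bracket depends only on $\pi$, and the weights $\omega$ sum to $\prod_{X\in\pi}\nu(X)$, where $\nu(X)=N_{H[X]}(1,y)$. Each class counted by $\nu(X)$ is a union of classes modulo cycle reversals, so
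$$0\le\nu(X)\le N_{H[X]}(2,1)=\sum_{A\text{ a forest of }H[X]}u^{|E(H[X])|-|A|}.$$
Unless $0,1,2$ lie in one part, at most one of the three large parallel classes lies inside a part, and $\pi$ contributes $O(au^a)$. Among the five partitions with $0,1,2$ in one part, the bracket is $2-x$ for $0124|3$, is $x-2$ for $0123|4$, and vanishes otherwise. Hence
$$\Delta=h(2-x)\big(\nu(0124)-\nu(0123)\big)+O(au^a).$$

Each of $H[0124]$ and $H[0123]$ consists of $K=H[012]$ and two extra edges. These form a cycle in the first graph, and a path from $0$ to $2$ in the second. We identify the two edge sets. Pairs in which $B\cap E(K)$ does not connect $\{0,1,2\}$ contribute nothing to $\nu(0124)$, and contribute $u^2(\nu(01)+\nu(12))=O(au^a)$ to $\nu(0123)$. Every other pair contributes equally to both, unless $A$ contains both extra edges and $A\cap E(K)$ does not join $0$ to $2$. In that case its weight in the first graph has an additional factor $y-1$. Therefore
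$$\nu(0124)-\nu(0123)=(y-2)S+O(au^a),$$
where $S$ is the sum of $\omega(A,B)$ over the pairs in $K$ such that $B$ is connected and spanning, and $A$ does not join $0$ to $2$.

Dropping the condition on $B$ adds $\nu(01)+\nu(12)+u^a$ to $S$, and gives
$$S'=\sum_A(y-1)^{g(A)}u^{3a+1-|A|},$$
where $A$ is contained in the parallel class $01$ or in the parallel class $12$. The empty set contributes $u^{3a+1}$. Up to a positive factor, the nonempty subsets of a class of size $k$ contribute $ku^{k-1}$ if $y=1$ and $u^k-h^k$ if $y=0$. So $S'\ge u^{3a+1}$. Since $u>1$, we conclude that
$$\Delta=-h(2-x)(2-y)S'+O(au^a)$$
is negative for large $a$.
\end{proof}

\section{Edge Colorings and Reliability}\label{secreliability}

Fix a total order on $E$ and a reference orientation. Following \cite{Ba}, call $\O$ {\it cut minimal} if the least edge of each directed cut agrees with the reference orientation, and define {\it cycle minimal} similarly. Backman proved that each class modulo cut reversals has a unique cut minimal member, that each class modulo cycle reversals has a unique cycle minimal member, and that each class modulo both has a unique member with both properties.

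Suppose we color oriented edges with $k$ colors and unoriented edges with $l$ colors. The colored representatives are then counted by $k^mN_G(x,y)$ at $h=l/k$. So Theorem \ref{nopivot} extends the four $(k,l)$-chromatic formulas of \cite{Ba} to simultaneous conditions on cuts and cycles. It also extends Backman's interpretation of the reliability polynomial $R(p)$, the probability that $G$ stays connected when each edge is deleted independently with probability $p$. Give the edges independent uniform labels in $[0,1]$, and let $E_p$ be the set of edges with label at most $p$.

\begin{theorem}
Let $0<p<1/2$. Form $\O$ by independently giving each edge each of its two orientations with probability $p$, and leaving it unoriented otherwise. The pair of events
$$(\O\text{ is cycle minimal},\ \O\text{ is cut minimal})$$
has the same joint distribution as the pair
$$\big((V,E_p)\text{ is a forest},\ (V,E_{1-p})\text{ is connected}\big).$$
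Consequently, given that $\O$ is cycle minimal, the probability that it is cut minimal is at most $R(p)$.
\end{theorem}

\begin{proof}
A partial orientation with $j$ unoriented edges has probability $p^{m-j}(1-2p)^j$. This is also the probability that $(E_p,E_{1-p})=(A,B)$, for any $A\subseteq B$ with $|B\setminus A|=j$. Apply Theorem \ref{nopivot} with $h=(1-2p)/p$ and $(x,y)=(2,1)$, $(1,2)$, $(1,1)$. This matches the probabilities of the two events and of their intersection.

The event that $E_p$ is a forest is increasing in the labels, while the event that $E_{1-p}$ is connected is decreasing and has probability $R(p)$. By Harris's inequality \cite{Ha}, an increasing event and a decreasing event are nonpositively correlated under a product measure, and the last statement follows.
\end{proof}

\end{document}
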